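\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.3cm]{geometry}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\dd}{\mathsf d}
\newcommand{\Q}{\mathcal Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Extremal product-one free sequences in $C_n\rtimes_s C_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D60 (primary), 11B75, 11P70 (secondary)}
\keywords{Zero-sum problem, Davenport constant, inverse zero-sum, metacyclic group}

\begin{document}

\begin{abstract}
Let $G=C_n\rtimes_sC_m$, where $\ord_n(s)=m\ge2$. Brescia recently proved Bass' conjecture that a product-one free sequence in $G$ has at most $n+m-2$ terms. For prime $n$, the sequences of this length were described by Brochero Mart\'inez and Ribas. We describe them for all $n$, $m$ and $s$. We also classify the longest sequences without $k$ disjoint product-one subsequences, and we allow non-split extensions and some non-faithful actions. In particular, the inverse problem is solved for every finite group with cyclic Sylow subgroups.
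\end{abstract}

\maketitle

\section{Introduction}

A non-empty sequence in a finite group $G$ is a \emph{product-$1$ sequence} if its terms multiply to $1$ in some order. Zero-sum theory asks when such a subsequence is unavoidable. Call a sequence \emph{$k$-free} if it does not contain $k$ disjoint product-$1$ subsequences, and let $\dd_k(G)$ be the greatest length of a $k$-free sequence. Thus $1$-free means product-one free, and $\dd_1(G)+1$ is the \emph{Davenport constant} of $G$.

For the group $C_n\rtimes_sC_m=\langle x,y\mid x^m=y^n=1,\ yx=xy^s\rangle$, Bass \cite{Bas} conjectured that $\dd_1=n+m-2$ whenever $\ord_n(s)=m$. This value is known in the following cases, among others:
\begin{itemize}
\item $m\mid n$ and $s=1$ (J. Olson \cite{Ols});
\item $m\mid n$ and $s$ is arbitrary (D. Han and H. Zhang \cite{HZ});
\item $n$ is prime and $\ord_n(s)=m$ (J. Bass \cite{Bas});
\item $n$ is arbitrary and $\ord_n(s)=m$, where in fact $\dd_k=kn+m-2$ for all $k$ (M. Brescia \cite{Bre}).
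\end{itemize}

The \emph{inverse problem} asks for all sequences that attain the maximum. Our starting point is the following result of F. E. Brochero Mart\'inez and S. Ribas.

\begin{theorem}[{\cite[Theorem 1.2]{BR}}]\label{BR}
Let $q\ge5$ be prime and $\ord_q(s)=t\ge2$. A product-one free sequence of length $q+t-2$ in $C_q\rtimes_sC_t$ consists of $q-1$ copies of a generator of $C_q$ and $t-1$ terms from one coset of $C_q$ that generates the quotient.
\end{theorem}

The same authors treated dihedral and dicyclic groups \cite{BR2} and the groups $C_n\rtimes_sC_2$ \cite{BR3}. After work of Y. Qu and Y. Li \cite{QL}, G. Wang and Y. Zhao \cite{WZ} solved the inverse problem when $s$ has order $m$ modulo every prime divisor of $n$. Qu \cite{Qu} solved it for non-abelian groups with a cyclic subgroup whose index is the least prime divisor of $|G|$.

In this article we solve it in the whole range of Bass' conjecture, for every $k$.

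\begin{theorem}\label{main}
Let $\ord_n(s)=m\ge2$, where $(m,n)\ne(2,3)$, and let $k\ge1$. For a sequence $S$ of length $kn+m-2$ in $G=C_n\rtimes_sC_m$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $S$ is $k$-free;
\item there are generators $g,z$ of $G$, with $\langle g\rangle$ normal of order $n$, and integers $\nu_1,\dots,\nu_{m-1}$, such that
\[
S=(\underbrace{g,\dots,g}_{kn-1\text{ times}},zg^{\nu_1},\dots,zg^{\nu_{m-1}}).
\]
\end{enumerate}
\end{theorem}

A sequence as in (ii) will be called \emph{standard}. The excluded group is $S_3$, whose three transpositions form a product-one free sequence. The subgroup $\langle g\rangle$ can differ from $\langle y\rangle$, but the two coincide if $n$ is squarefree or coprime to $m$ (see Section \ref{notation}).

The proof needs neither a splitting nor a faithful action. Write $a_p$ for the largest power of the prime $p$ that divides $a$.

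\begin{theorem}\label{general}
Let $G=\langle x,y\rangle$ be a finite non-abelian group in which $yx=xy^s$ and $\langle y\rangle$ has order $n$ and index $m$. Suppose that
\begin{equation}\label{hyp}
\ord(x)_p<n_p\quad\text{for every prime $p$ dividing }m/\ord_n(s).
\end{equation}
Then $\dd_k(G)=kn+m-2$ for all $k\ge1$. Suppose also that $G\not\simeq S_3$ and, if $k\ge2$, that $G$ is not a $2$-group with $n=2m$. Then the $k$-free sequences of length $kn+m-2$ are exactly the standard ones.
\end{theorem}

Every group with cyclic Sylow subgroups is a semidirect product of two cyclic groups of coprime orders. For these groups no condition on the action remains.

\begin{corollary}\label{coprime}
Let $G=C_a\rtimes_sC_b\not\simeq S_3$, where $\gcd(a,b)=1$ and $m=\ord_a(s)\ge2$, and put $n=ab/m$. Then $\dd_k(G)=kn+m-2$. The $k$-free sequences of this length are the standard ones, and $\langle g\rangle$ is the centralizer of $C_a$.
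\end{corollary}

The classification does not extend to all non-abelian metacyclic groups. It already fails if equality is allowed in \eqref{hyp}. Indeed, take
\[
G=\langle x,y\mid y^8=1,\ x^4=y^4,\ yx=xy^{-1}\rangle,
\]
so that $n=\ord(x)=8$ and $m=4$. Here $\dd_1(G)=10$ by Corollary \ref{direct}. Seven copies of $x$ and three copies of $y$ form a product-one free sequence, since each subproduct lying in $\langle y\rangle$ is $y^i$ with $1\le i\le7$. This sequence is not standard, because $\langle x\rangle$ is not normal. Some restriction on $2$-groups is also needed when $k\ge2$: in the quaternion group, five copies of $i$ and three of $j$ form a $2$-free sequence.

We use several earlier ideas. Induction through a quotient $C_p\times C_p$ goes back to Olson \cite{Ols}, and was applied to metacyclic groups in \cite{HZ,BM}. Varying a product by conjugation comes from Bass \cite{Bas}. The passage to a Frobenius quotient and two normal subgroups, and the bound obtained from its complements, are as in Brescia's proof \cite{Bre}; we also rely on his theorem for prime $n$. Brescia determines $\dd_k$ for some non-split and non-faithful groups as well, so the contribution here is the classification. It rests on counting the terms that lie in no minimal product-$1$ subsequence modulo a subgroup of prime order, and on a commutator argument for nilpotent groups.

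\section{Notation}\label{notation}

Sequences are unordered, and disjoint subsequences use different occurrences of terms. For sequences $S,T$ and a subgroup $A$:
\begin{itemize}
\item $|S|$ is the length of $S$, and $g^{[j]}$ consists of $j$ copies of $g$;
\item $ST$ is the concatenation, and $ST^{-1}$ is $S$ with a subsequence $T$ removed;
\item $\pi(S)$ is the set of products of all terms of $S$, taken in all orders;
\item an \emph{$A$-block} is a non-empty sequence $T$ with $\pi(T)\cap A\ne\varnothing$. It is \emph{minimal} if no proper subsequence is an $A$-block.
\end{itemize}
Choosing a product in $A$ for each of several disjoint $A$-blocks of a $k$-free sequence gives a $k$-free sequence in $A$. In particular, there are at most $\dd_k(A)$ such blocks.

A metacyclic group $G$ always comes with generators $x,y$, where $yx=xy^s$ and $\langle y\rangle$ has order $n$ and index $m$. We call $(n,m)$ its \emph{type}. Its commutator subgroup is $G'=\langle y^{s-1}\rangle$. A $k$-free sequence of length $kn+m-2$ is \emph{extremal}. In a standard sequence, a product-$1$ subsequence can only consist of copies of $g$. Hence standard sequences are extremal, and $\dd_k(G)\ge kn+m-2$.

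For a prime $q\mid n$ put $t_q=\ord_q(s)$, and let
\[
\Q=\{q\mid n \text{ prime}: t_q\ge2\},\qquad \tau=\lcm\{t_q:q\mid n\text{ prime}\}.
\]
Then $\tau\mid m$, and $\langle x^i,y\rangle$ is nilpotent exactly when $\tau\mid i$. So $\langle x^\tau,y\rangle$ is the Fitting subgroup. If $\tau=m$, every cyclic normal subgroup therefore lies in $\langle y\rangle$. Finally, $x^m\in\langle y\rangle$ commutes with $x$, so
\begin{equation}\label{ordx}
m\mid\ord(x)\quad\text{and}\quad\ord(x)\mid m\gcd(s-1,n).
\end{equation}

\section{Auxiliary results}

The first statements are classical; see \cite{GH,Nat,Ols}.

\begin{lemma}\label{classical}
\begin{enumerate}[(a)]
\item A product-one free sequence of length $|A|-1$ in an abelian group $A$ consists of copies of a generator of $A$. Also $\dd_k(C_n)=kn-1$, and a $k$-free sequence of that length consists of copies of a generator.
\item For a prime $p$, any $3p-2$ terms in $C_p\times C_p$ contain a product-$1$ subsequence of length at most $p$. Any $jp+p-1$ terms contain $j$ disjoint product-$1$ subsequences.
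\item (Cauchy--Davenport.) If $q$ is prime and $X_1,\dots,X_j\subset C_q$ are non-empty, then $|X_1\cdots X_j|\ge\min\{q,\sum|X_i|-j+1\}$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{Brescia \cite[Theorem 1.2]{Bre}, for prime $n$}]\label{Bre}
Let $q$ be prime and $\ord_q(s)=t$. Any $jq+t-1$ terms in $C_q\rtimes_sC_t$ contain $j$ disjoint product-$1$ subsequences, each of length at most $q$.
\end{theorem}

The next lemma follows the arguments of \cite{HZ,BM}.

\begin{lemma}\label{nilp}
A nilpotent metacyclic group $G$ has exponent $E=\lcm(\ord(x),\ord(y))$, and $\dd_k(G)\le kE+|G|/E-2$. Any $E+2|G|/E-2$ terms in $G$ contain a product-$1$ subsequence of length at most $E$.
\end{lemma}

\begin{proof}
Since $s\equiv1$ modulo every prime divisor of $n$, and $n\mid E$, the sum $1+s^i+\dots+s^{i(E-1)}$ is divisible by $n$. Hence $(x^iy^j)^E=1$ for all $i,j$.

The bounds are clear for cyclic $G$. Otherwise $G$ maps onto some $C_p\times C_p$, with kernel $M=\langle x^p,y^p\rangle$ of exponent $E/p$. By Lemma \ref{classical}(b), $\dd_k(G)\le p\,\dd_k(M)+2p-2$, and any $pj+2p-2$ terms contain $j$ disjoint $M$-blocks of length at most $p$. Both bounds follow by induction.
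\end{proof}

Faithfulness is lost in the subgroups that we need, so the induction runs over larger classes.

\begin{definition}
The group $G$ is \emph{admissible} if $\ord(x)_p\le n_p$ for every prime $p\mid m/\tau$, with strict inequality when $p\in\Q$. It is \emph{strongly admissible} if, in addition, every such $p$ satisfies $m_p<n_p$, and satisfies $\ord(x)_p<n_p$ when $p=2$, $8\mid n$ and $s\equiv3\pmod4$.
\end{definition}

\begin{lemma}\label{reduce}
Condition \eqref{hyp} implies that $G$ is strongly admissible. If $G$ is admissible, then the following hold.
\begin{enumerate}[(a)]
\item Let $q\in\Q$, and put
\[
t=t_q,\quad e=n/q,\quad f=m/t,\quad P=\langle y^e\rangle,\quad H=\langle x^t,y\rangle,\quad K=\langle x^t,y^q\rangle.
\]
These subgroups are normal, $H$ is the centralizer of $P$, and $G/K\simeq C_q\rtimes_sC_t$. The group $H$ is admissible of type $(n,f)$, and $K$ and $H/P$ are admissible of type $(e,f)$. Moreover, $f\mid e$ if $\Q=\{q\}$, and $f<e$ otherwise.
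\item Let $p\notin\Q$ be a prime dividing $m/\tau$. Then $M=\langle x^p,y^p\rangle$ is normal and admissible of type $(n/p,m/p)$, and $G/M\simeq C_p\times C_p$. If $G$ is strongly admissible, so is $M$, and $2m\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume \eqref{hyp}, and let $p\mid m/\tau$. There is nothing to check if $p\mid m/\ord_n(s)$. Otherwise $m_p=\ord_n(s)_p>\tau_p$. For primes $r\ne p$ dividing $n$, the order of $s$ modulo $n_r$ has $p$-part at most $\tau_p$. So $m_p$ is the $p$-part of the order of $s$ modulo $n_p$, and $m_p<n_p$. Now apply \eqref{ordx}. If $p\in\Q$, then $\ord(x)_p=m_p$. If $p\notin\Q$, then $m_p\le n_p/\gcd(s-1,n_p)$, so $\ord(x)_p\le n_p$. If $p=2$, $8\mid n$ and $s\equiv3\pmod4$, then $\ord(x)_2\le2m_2\le n_2/2$.

Now let $G$ be admissible. Then $m/\tau$ divides $n/\prod_{q\in\Q}q$, and $\tau\le\prod_{q\in\Q}t_q$. This gives the relations between $f$ and $e$. In the strongly admissible case of (b), even $pm/\tau$ divides $n/\prod_{q\in\Q}q$, so $2m\le n$.

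In (a), $x^m$ has order prime to $q$ and so lies in $\langle y^q\rangle$. In (b), $\ord(x^m)_p<n_p$, so $x^m\in\langle y^p\rangle$. This gives the stated quotients and types. The number $m/\tau$ is unchanged on passing to $H$, $K$ or $H/P$, and is replaced by a divisor on passing to $M$. The defining inequalities are therefore inherited. At the prime $q$ in (a), we use that the inequality for $G$ is strict and that $s^t\equiv1\pmod q$.
\end{proof}

We keep the notation of this lemma whenever $q$ or $p$ has been chosen. The next lemma shows that a long $k$-free sequence cannot be concentrated in a subgroup.

\begin{lemma}\label{outside}
Let $A$ be a normal subgroup with $G/A$ cyclic of order $t\ge2$. Let $u,v$ be positive integers with $t\mid v$ and $\dd_k(A)\le u+v/t-2$. A $k$-free sequence of length at least $u+v-2$ has at least $v-1$ terms outside $A$.
\end{lemma}

\begin{proof}
If $\nu$ terms lie outside $A$, they contain $\lfloor\nu/t\rfloor$ disjoint $A$-blocks, and every other term is itself an $A$-block. Hence $\nu-\lfloor\nu/t\rfloor\ge v-v/t$, which fails for $\nu\le v-2$.
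\end{proof}

We also need an insertion argument, which is a form of \cite[Lemma 2.10]{Bre}.

\begin{lemma}\label{insert}
Let $q\in\Q$. Let $V$ be an ordered sequence with product in $P$, whose partial products meet at least $\lambda$ cosets of $H$. Then $V$, together with any $\lceil(q-1)/\lambda\rceil$ further disjoint $P$-blocks, contains a product-$1$ subsequence.
\end{lemma}

\begin{proof}
Choose a product $c\in P$ for each further block; we may assume $c\ne1$. Inserting the block after a partial product $w$ of $V$ multiplies the product on the left by $wcw^{-1}$. We may also omit the block, so it offers at least $\lambda+1$ factors in $P$. The choices are independent because $P$ is abelian. By Cauchy--Davenport, every element of $P$ is obtained.
\end{proof}

The last two lemmas recognize standard sequences.

\begin{lemma}\label{constant}
Let $P$ be a normal subgroup of prime order $q$, and let $n=qe$ with $e\ge2$. Let $S_0$ be a $k$-free sequence of length $kn-1$ in which any $e$ terms contain a $P$-block, and let $G_0$ be the subgroup generated by its terms. Then all terms are congruent modulo $G_0'$. If $G_0$ is nilpotent, then $S_0=g^{[kn-1]}$, where $\ord(g)=n$ and $P\le\langle g\rangle$.
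\end{lemma}

\begin{proof}
A $P$-block shorter than $e$ would leave room for $kq-1$ more, contrary to $\dd_k(P)=kq-1$. So any $e$ terms form a minimal $P$-block. By Lemma \ref{classical}(a), any $kq-1$ disjoint blocks have one and the same product in $P$, and it is not $1$.

Take two terms $a,b$ and a subsequence $T$ of $e-1$ other terms. The remaining terms contain $kq-2$ disjoint blocks. Comparison with these shows that $Ta$ and $Tb$ have the same product in $P$. If $kq=2$, this holds because $P$ has only one non-identity element. Hence $a\equiv b$ modulo $G_0'$.

A nilpotent group with cyclic abelianization is cyclic. So if $G_0$ is nilpotent, all terms equal some $g$. This element has order $e$ modulo $P$, and $g^e\ne1$.
\end{proof}

\begin{lemma}\label{recognize}
Let $S$ be extremal, and let $J$ be a cyclic subgroup of order $n$ containing at least $kn-1$ terms of $S$. Then $S=g^{[kn-1]}W$ with $J=\langle g\rangle$. Each of the following conditions implies that $S$ is standard:
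\begin{enumerate}[(a)]
\item $G'\le J$;
\item some normal subgroup $A\ge J$ contains no term of $W$, and no $J$-block in $Wg^{[1]}$ contains a term of $W$;
\item for some $q\in\Q$, we have $P\le J$ and no term of $W$ lies in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{classical}(a).

(a) A $J$-block in $W$ could be completed to a product-$1$ sequence by at most $n-1$ copies of $g$, leaving $k-1$ more product-$1$ sequences. So $W$ is product-one free in $G/J$, and Lemma \ref{classical}(a) applies.

(b) The case $m=2$ is clear. Let $m\ge3$, and order $W$ so that it ends with two given terms $a,b$. Its $m$ partial products, including the empty one, represent all left cosets of $J$, because $W$ has no $J$-block. Interchanging $a$ and $b$ gives
\[
\{aJ,abJ\}=\{bJ,baJ\}.
\]
The equality $aJ=baJ$ would put $b$ in $A$, so $aJ=bJ$. The same argument applies after replacing $b$ by the single element $gb$, and gives $aJ=gbJ$. Thus $b^{-1}gb\in J$. So all terms of $W$ normalize $J$ and lie in one coset of it. Together with $g$ they generate $G$, and $S$ is standard.

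(c) We verify (b) with $A=H$. Suppose that a $J$-block in $Wg^{[1]}$ contains a term of $W$. Extend it to a $P$-block $V$ having at most $e$ copies of $g$. Apply Lemma \ref{insert} with $\lambda=2$ and $(q-1)/2$ blocks $g^{[e]}$. This gives a product-$1$ sequence with at most $e(q+1)/2<n$ copies of $g$. The other copies give $k-1$ more, a contradiction.
\end{proof}

\section{Sequences in $C_q\rtimes_sC_t$}

In this section $L=C_q\rtimes_sC_t$, where $q$ is prime and $\ord_q(s)=t\ge2$. The \emph{class} of an element is its image in $L/C_q$. An element outside $C_q$ has the same order as its class, and lies in one of the $q$ conjugates of $C_t$.

\begin{lemma}\label{oneclass}
Any $q+t-1$ terms of one non-trivial class contain a product-$1$ subsequence of length at most $t$.
\end{lemma}

\begin{proof}
Let $d$ be the order of the class. We are done if an element occurs $d$ times. Otherwise distribute the terms among $d$ non-empty sets $X_1,\dots,X_d$, with no repetition inside a set. The set $X_1\cdots X_d$ is a product of subsets of $C_q$ of the same sizes, so it equals $C_q$ by Cauchy--Davenport.
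\end{proof}

\begin{proposition}\label{prime}
Let $q\ge5$. A $j$-free sequence of length $jq+t-2$ in $L$ has exactly $t-1$ terms outside $C_q$.
\end{proposition}

\begin{proof}
By Theorem \ref{Bre}, no product-$1$ subsequence is shorter than $q$, and we can remove $j-1$ disjoint ones of length $q$. By Theorem \ref{BR}, the rest is $R=g^{[q-1]}W$, where $g$ generates $C_q$ and the terms of $W$ have one generating class $\xi$.

Suppose that a removed subsequence $U$ has a term $a\notin C_q$, of class $\xi^i$ with $1\le i<t$. Together with $t-i$ terms of $W$, it forms a minimal $C_q$-block $Z$ of length $\lambda=t-i+1$. Lemma \ref{insert}, applied to $Z$ and copies of $g$, gives a product-$1$ sequence of length at most $\lambda+\lceil(q-1)/\lambda\rceil$. This is less than $q$ for $2\le\lambda\le q-3$. Hence $t=q-1$, every such $a$ has class $\xi$ or $\xi^2$, and $Zg^{[q-\lambda]}$ is a product-$1$ sequence.

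Its complement in $UR$ is product-one free, so it has $t-1$ terms of a generating class. This class is $\xi$, because $t$ is even.

If $i=1$, we have found $2t-1=q+t-2$ terms of class $\xi$. By Theorem \ref{BR} they contain a product-$1$ subsequence. Its length must be $t<q$, a contradiction.

If $i=2$, we have found $2t-3\ge t$ terms of class $\xi$. They are not all equal, since $t$ equal ones have product $1$. Choose $w\ne w'$ and $t-3$ further terms $w_1,\dots,w_{t-3}$ among them. The products $aw_1\cdots w_{t-3}w$ and $aw_1\cdots w_{t-3}w'$ are distinct elements of $C_q$. Inserting at most one copy of $g$ multiplies either of them by any element of one fixed set of $q-1$ elements of $C_q$. So one of them can be made $1$, with at most $t<q$ terms. This is again a contradiction.
\end{proof}

\section{Sequences in non-nilpotent groups}

\begin{proposition}\label{frob}
Let $G$ be admissible and $q\in\Q$. Assume that every smaller admissible group, of type $(n',m')$ say, satisfies $\dd_j=jn'+m'-2$ for all $j$. Suppose that one of the following holds:
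\begin{enumerate}[(a)]
\item $q\ge5$ and $e>t$;
\item $q=3$, and either $f<e$ or $3\mid e$.
\end{enumerate}
Then every $k$-free sequence $S$ with $|S|\ge kn+m-2$ has length $kn+m-2$ and is standard.
\end{proposition}

\begin{proof}
Note that $e\ge2$ and $f\le e$. Write $S=S_0S_1$, where $S_0$ consists of the terms in $H$, and put $\sigma=|S_0|-(k-1)n$.

\medskip
\textbf{Step 1: a lower bound for $\sigma$.} We first claim that
\begin{equation}\label{few}
S\text{ does not contain $m/t$ disjoint $K$-blocks of length at most $t$.}
\end{equation}
Otherwise at least $kn-2\ge(ke-1)q+t-1$ terms remain. By Theorem \ref{Bre} they give $ke-1$ more $K$-blocks, whereas $\dd_k(K)=ke+f-2$. This argument is valid for every prime in $\Q$.

Remove from $S_1$ a maximal family of disjoint $K$-blocks of length at most $t$, and call the rest $S_2$. By \eqref{few},
\[
\sigma\ge qe+t-2-|S_2|.
\]
Each conjugate of $C_t$ in $G/K$ contains the images of at most $t-1$ terms of $S_2$. Hence $|S_2|\le q(t-1)$, which gives
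\begin{equation}\label{sigma}
\sigma\ge3e-3+(q-3)(e-t-1)+2(q-t-1).
\end{equation}

If $t=q-1\ge4$, then in fact $|S_2|\le q(t-1)-2$. Otherwise $q-1$ of the conjugates would each contain $t-1$ copies of a generator. Two of these generators $a,b$ would have the same class, and $(ab)^{t/2}=1$ would give a $K$-block of length $t$. It follows that
\begin{equation}\label{sigma2}
\sigma\ge3e-1\ \text{ if }q\ge5,\qquad \sigma\ge3e-|S_2|\ge3e-3\ \text{ if }q=3.
\end{equation}

\medskip
\textbf{Step 2: active terms.} Split $S_1$ into minimal $H$-blocks and at most $t-1$ other terms. If $q=3$ and $|S_2|=3$, let one of the blocks consist of two terms of $S_2$. Let $T$ be the sequence in $H$ formed by $S_0$ and one product of each block. Give the terms of $S_0$ weight $1$. Give every other term the length of its block as weight; this lies between $2$ and $t$.

Call a term of $T$ \emph{active} if it lies in a minimal $P$-block of $T$. We shall prove that all active terms have weight $1$.

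Let there be $\alpha$ active and $\beta$ inactive terms, and put $\ell=e+f-1-\beta$. Recall that $\dd_1(H/P)=e+f-2$. The inactive terms contain no $P$-block, so $\ell\ge1$. Any $\ell$ active terms, together with the inactive ones, contain a minimal $P$-block, which must lie among those $\ell$ terms. In particular, every minimal $P$-block has length at most $\ell$.

Suppose that the greatest weight $\lambda$ of an active term is at least $2$. Let $V$ be a minimal $P$-block containing a term of that weight. Put
\[
\kappa=\lceil(q-1)/\lambda\rceil,\qquad\rho=\kappa\lambda-(q-1),\qquad j=\kappa+(k-1)q.
\]
When $V$ is expanded into terms of $S$, its partial products meet at least $\lambda$ cosets of $H$. Therefore $TV^{-1}$ does not contain $j$ disjoint $P$-blocks. Indeed, $\kappa$ of them would give a product-$1$ sequence with $V$ by Lemma \ref{insert}, and the others would give $k-1$ more. We obtain two bounds:
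\begin{equation}\label{two}
\alpha-|V|\le j\ell-1,\qquad\alpha+\beta-|V|\le\dd_j(H/P)=je+f-2.
\end{equation}

Let $\delta=\max\{0,\ell-e\}$, so that $\delta\le f-1\le e-1$. Use the first bound if $\ell<e$, noting that $\lambda(j+1)\ge t$, and the second if $\ell\ge e$. Since $|V|\le\ell$, both cases give
\[
\lambda\alpha+t\beta\le\lambda\bigl((j+1)e-1\bigr)+t(f-1)+(2\lambda-t)\delta.
\]
On the other hand, adding up the weights shows that
\[
kn+m-2\le|S|\le t-1+\lambda\alpha+t\beta-(\lambda-1)|S_0|.
\]
Together these inequalities reduce to
\begin{equation}\label{key}
(\lambda-1)(\sigma-e+1)\le\rho e+(2\lambda-t)\delta.
\end{equation}

Let $q\ge5$. By \eqref{sigma2}, the left side of \eqref{key} is at least $2(\lambda-1)e$. If $\lambda<t$, then $\rho$ and $2\lambda-t$ are at most $\lambda-1$. If $\lambda=t$, then $\rho=0$ and $2\lambda-t\le2(\lambda-1)$. Both cases contradict $\delta<e$.

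Let $q=3$. Then $\lambda=t=2$ and $\rho=0$, so \eqref{key} gives $2e+1-|S_2|\le2\delta$. All our estimates must be equalities:
\begin{equation}\label{tight}
|S_2|=3,\qquad f=e,\qquad\beta=0,\qquad|V|=2e-1.
\end{equation}
By (b) we have $3\mid e$, so $P\le K$. The block chosen inside $S_2$ maps to two distinct transpositions of $G/K\simeq S_3$. Its two products $v,v'$ therefore differ modulo $K$. Say $v$ was used in $T$. As $\beta=0$, we may take $V$ to contain this term.

Replace $v$ by $v'$ in $T$ and in $V$. The modified $V$ is not a $P$-block, since $H/K$ is abelian. It is longer than $\dd_1(H/P)$, so it properly contains a minimal $P$-block $V'$. The minimality of $V$ forces $V'$ to contain $v'$. Then $|V'|<2e-1$ contradicts \eqref{tight}, applied to the modified $T$ and to $V'$.

\medskip
\textbf{Step 3: the lengths of $S_0$ and $S_1$.} Lemma \ref{outside} gives $|S_1|\ge m-1$. So the number $u$ of blocks in $S_1$ is at least $f-1$. Their products are inactive, so $\ell'=e+f-1-u$ lies between $1$ and $e$. As in Step 2, any $\ell'$ terms of $S_0$ contain a $P$-block. Thus
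\[
|S_0|\le kq\ell'-1,\qquad|S_1|\le tu+t-1=m-1+t(e-\ell').
\]
Adding gives $|S|\le kn+m-2-(kq-t)(e-\ell')$. Since $kq>t$, we conclude that $\ell'=e$, $|S_0|=kn-1$ and $|S_1|=m-1$.

\medskip
\textbf{Step 4: conclusion.} By Lemma \ref{constant}, the terms of $S_0$ lie in one coset $x^i\langle y\rangle$. Suppose that $t_r\nmid i$ for some $r\in\Q$. Then $r\ne q$, so $r\le e\le n-m$. Let $K_r=\langle x^{t_r},y^r\rangle$, and remove from $S_0$ a maximal family of disjoint $K_r$-blocks of length at most $t_r$. By \eqref{few} for the prime $r$, at least
\[
n-1-(m-t_r)\ge r+t_r-1
\]
terms remain. This contradicts Lemma \ref{oneclass} in $G/K_r$.

Hence $\tau\mid i$, and $S_0$ generates a nilpotent group. Lemmas \ref{constant} and \ref{recognize}(c) show that $S$ is standard.
\end{proof}

The inductive assumption in this proposition can now be removed.

\begin{corollary}\label{direct}
Every admissible group satisfies $\dd_k(G)=kn+m-2$ for all $k$.
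\end{corollary}

\begin{proof}
We prove the upper bound by induction on $|G|$, the case $m=1$ being clear. If a prime $p\notin\Q$ divides $m/\tau$, then $\dd_k(G)\le p\,\dd_k(M)+2p-2=kn+m-2$.

Otherwise $\Q\ne\varnothing$; let $q$ be its least element. If $f=1$, then $K$ is cyclic of order $e$. By Theorem \ref{Bre}, any $kn+m-1$ terms contain $ke$ disjoint $K$-blocks, and the bound follows. If $|\Q|\ge2$, then $e>q$ and $f<e$. If $\Q=\{q\}$ and $f>1$, then $f=m/\tau$ is a power of $q$ dividing $e$. In these last two cases Proposition \ref{frob} applies.
\end{proof}

\section{Sequences in groups with a quotient $C_p\times C_p$}

Throughout this section $G$ is non-abelian and strongly admissible, $p\notin\Q$ is a prime dividing $m/\tau$, and $S$ is extremal. We have $|S|=p\,\dd_k(M)+2p-2$. By Lemma \ref{classical}(b),
\begin{equation}\label{noshort}
S\text{ has no $M$-block shorter than }p.
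\end{equation}
We shall also use that
\begin{equation}\label{many}
\text{at least $m-1$ terms of $S$ lie outside }A
\end{equation}
for two kinds of subgroup $A$. The first is $A=H$, for a prime $q\in\Q$. The second is a subgroup of prime index $t\mid m$, when $G$ is nilpotent. In the second case $A$ has exponent $n$ or $n/t$, and $m\le n$, so Lemma \ref{nilp} gives $\dd_k(A)\le kn+m/t-2$. In the first case this bound comes from Corollary \ref{direct}. Lemma \ref{outside} then proves \eqref{many}.

\begin{proposition}\label{lift}
Suppose that $M$ is non-abelian and that its extremal sequences are standard. Suppose also that $G$ is nilpotent or that $M$ is not nilpotent. Then $S=g^{[kn-1]}W$, where $\ord(g)=n$ and $M'\le\langle g\rangle$. If $M$ is not nilpotent, then $S$ is standard.
\end{proposition}

\begin{proof}
Split $S$ into $\dd_k(M)$ $M$-blocks of length $p$ and a sequence $R$ of length $2p-2$. Products of the blocks form a standard sequence $h^{[kn/p-1]}W'$ in $M$. Let $U$ be a block whose chosen product is $h$.

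Replacing $U$ by any $M$-block of $UR$, in any order, again gives a standard sequence. An element other than $h$ occurs in it at most $m/p$ times. We have $m/p<kn/p-1$, because $2m\le n$ and $n/p\ge3$. So the new product is $h$ as well. Comparing cyclic shifts, we see that every term of an $M$-block of $UR$ commutes with $h$.

We now choose a subgroup $A$ containing the centralizer of $h$. If $M$ is not nilpotent, take $q\in\Q$ with $s^p\not\equiv1\pmod q$. Then $P\le M'\le\langle h\rangle$, and we put $A=H$. If $G$ is nilpotent, note that $h$ is not central, since $M$ is non-abelian and $M/\langle h\rangle$ is cyclic. Let $A$ be a maximal subgroup containing the centralizer. Its index divides $m$, because the Sylow subgroups for the other primes are central. In both cases \eqref{many} holds.

The blocks with product $h$ lie in $A$, and the other blocks have $m-p$ terms altogether. Hence $R=R_0R_1$, where $|R_0|=|R_1|=p-1$ and no term of $R_1$ lies in $A$. Any $p$ terms of $UR_0$, together with $R_1$, contain an $M$-block. This block avoids $R_1$, so by \eqref{noshort} it consists of those $p$ terms.

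Thus any $p$ of the $2p-1$ terms of $UR_0$ have product $h$ in every order. So all these terms equal one element $g\in A$, which is determined by $R_0$ and does not depend on $U$. This gives $kn-1$ copies of $g$. As $g\notin M$ and $g^p=h$, we have $\ord(g)=n$ and $M'\le\langle g\rangle$. By \eqref{many}, the other $m-1$ terms lie outside $A$. The last assertion follows from Lemma \ref{recognize}(c).
\end{proof}

\begin{proposition}\label{pgroup}
Let $G$ be nilpotent and let $m$ be a power of $p$. Then $S$ is standard, except possibly when $k\ge2$, $p=2$ and $n=2m$.
\end{proposition}

\begin{proof}
The group $G$ is the direct product of its Sylow $p$-subgroup and a cyclic group. So $G'$ is a cyclic $p$-group. Its order $\gamma$ satisfies $\gamma\ge p$ and $n/\gamma=\gcd(s-1,n)\ge p$.

Call the $p+1$ subgroups strictly between $M$ and $G$ \emph{lines}. By \eqref{noshort}, each term of $S$ lies in exactly one line. If two elements outside $M$ lie in different lines, their $p$-parts generate the Sylow $p$-subgroup, so their commutator generates $G'$.

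\medskip
\textbf{Case $k=1$.} We claim that one line contains all $G'$-blocks of $S$. Suppose not. Blocks lying in different lines are disjoint, and their union is a block. So some $G'$-block lies in no line; let $V$ be a longest one. Then $SV^{-1}$ contains no $G'$-block.

The exponent of $G/G'$ is $n/i$, where $\gamma=ij$ for integers $i,j$. We have $n/i\ge2j$, and $m/j\ge2$ because $G/G'$ is not cyclic. Lemma \ref{nilp} gives $\dd_1(G/G')\le n/i+m/j-2$. Hence
\[
|V|\ge\frac ni(i-1)+\frac mj(j-1)\ge2\gamma-2.
\]
We show that $\pi(V)=G'$, which contradicts the fact that $S$ is product-one free.

Choose in $V$ as many disjoint pairs as possible, each with its two terms in different lines. Suppose first that there are at least $\gamma-1$ pairs. Order $V$ with the terms of each pair adjacent. Interchanging a pair multiplies the product by a fixed generator of $G'$, independently of the other interchanges. Each pair therefore enlarges the set of products until it is all of $G'$.

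Suppose next that there are at most $\gamma-2$ pairs. At least two terms are unpaired, and all unpaired terms lie in one line $B$. Every pair meets $B$, or we could form more pairs. So $B$ contains at least $\gamma$ terms of $V$.

Let $b\in B$ act on $G'$ by the power $\mu$. Then $\mu\equiv1\pmod p$, and we claim that $\mu\equiv1\pmod4$ if $4\mid\gamma$. Otherwise $p=2$, $s\equiv3\pmod4$, $8\mid n$ and $\gamma=n_2/2\ge m$. Also $B=\langle z,y^2\rangle$ with $z\in\{x,xy\}$. Now $z^2\in\langle x^2,y^4\rangle$, and this subgroup has exponent $n/4$ by strong admissibility. So $B$ has exponent $n/2$, and $\dd_1(B)\le m+n/2-2$. By Lemma \ref{outside}, at least $n-1$ terms of $S$ lie outside $B$. This leaves at most $m-1<\gamma$ inside, a contradiction.

It follows that the sums $1+\mu+\dots+\mu^{\nu-1}$, $\nu\ge1$, cover all residues modulo $\gamma$. If $b\in B\setminus M$ and $w\notin B$, then $b^{-1}wb=wc$ for a generator $c$ of $G'$. So conjugation by $b$ permutes the coset $wG'$ transitively. For a non-empty proper subset $X$ of this coset, we therefore have $|Xb\cup bX|>|X|$. Start with a term of $V$ outside $B$, and adjoin $\gamma-1$ terms from $B$ one at a time. The set of products grows at each step until it is a full coset of $G'$. Hence $\pi(V)=G'$, and the claim is proved.

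Let $A$ be a line containing all $G'$-blocks. By \eqref{many}, $S=S_0W$, where $|S_0|=n-1$ and no term of $W$ lies in $A$. Let $P\le G'$ have order $p$, and put $e=n/p$. If $\ord(x)_p=n_p$, then $m_p<n_p$ forces $P\le\langle x\rangle$. So in all cases $G/P$ has exponent $e$, and $\dd_1(G/P)\le e+m-2$.

Any $e$ terms of $S_0$, together with $W$, thus contain a $P$-block. It is a $G'$-block, so it avoids $W$. Lemma \ref{constant} gives $S_0=g^{[n-1]}$, with $\ord(g)=n$ and $P\le\langle g\rangle\le A$. A $\langle g\rangle$-block in $Wg^{[1]}$ extends to a $P$-block with at most $e$ copies of $g$, so it too avoids $W$. By Lemma \ref{recognize}(b), $S$ is standard.

\medskip
\textbf{Case $k\ge2$.} By Corollary \ref{direct}, no product-$1$ subsequence of $S$ is shorter than $n$. By Lemma \ref{nilp}, we can remove $k-1$ disjoint ones of length $n$. By the first case, the rest is a standard sequence $g^{[n-1]}W$. If all removed terms lie in $\langle g\rangle$, Lemma \ref{recognize}(a) finishes the proof.

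Otherwise a removed term and some terms of $W$ form a sequence of length at most $m$ with product $v\in\langle g\rangle$. Order it so that it ends in a term $w$ of $W$. We have $w^{-1}gw=gc$, where $c$ generates $G'$. Choose $j$ with
\[
\gamma-1\le j\le\gamma+n/\gamma-2\quad\text{and}\quad vg^j\in G'.
\]
Placing $j$ copies of $g$ on the two sides of $w$ gives every product $vg^jc^i$ with $0\le i\le j$. One of these is $1$. Its length is at most
\[
m+\gamma+n/\gamma-2\le2n/p+p-2\le n.
\]
Equality must hold throughout, which forces $p=2$ and $n=2m$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{reduce}, $G$ is strongly admissible, and Corollary \ref{direct} gives $\dd_k(G)$. We prove the classification by induction on $|G|$, for all non-abelian strongly admissible groups other than the stated exceptions. Let $S$ be extremal.

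\begin{enumerate}[(1)]
\item \textbf{Case $3\in\Q$.} Take $q=3$. If $f=e$, then $\Q=\{3\}$, and $e>1$ because $G\not\simeq S_3$. Every prime $p$ dividing $e=m/\tau$ then satisfies $e_p\le m_p<n_p$, so $p=3$. Thus $f<e$ or $3\mid e$, and Proposition \ref{frob} applies.

\item \textbf{Case $\Q\ne\varnothing$ and $q=\min\Q\ge5$.} If $e>t$, Proposition \ref{frob} applies.

If $f=1$, then $K$ is cyclic of order $e$, so the image of $S$ in $G/K$ is $ke$-free. By Proposition \ref{prime}, exactly $kn-1$ terms of $S$ lie in $\langle y\rangle$. Lemma \ref{recognize}(a) shows that $S$ is standard.

There remains the range $1<f\le e\le t$. Here $\Q=\{q\}$. A prime $p$ dividing $f=m/\tau$ is not in $\Q$, and $p\le m_p<n_p\le e\le t$. Hence $s^p\not\equiv1\pmod q$, and $M$ is not nilpotent. Its order is divisible by $q\ge5$, so it is not an exception. By induction and Proposition \ref{lift}, $S$ is standard.

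\item \textbf{Case $\Q=\varnothing$.} Now $G$ is nilpotent. If $m$ is a prime power, Proposition \ref{pgroup} applies.

Otherwise let $G_r$ be any non-abelian Sylow subgroup, for a prime $r$, and choose a prime $p\ne r$ dividing $m$. The subgroup $M$ contains $G_r$. It is nilpotent of order divisible by $pr$, so it is not an exception. By induction and Proposition \ref{lift}, $S$ has $kn-1$ copies of an element $g$ of order $n$ with $G_r'\le\langle g\rangle$. These are more than half of its terms, so $g$ does not depend on $r$. Therefore $G'\le\langle g\rangle$, and Lemma \ref{recognize}(a) applies.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in Section \ref{notation} that (ii) implies (i). Condition \eqref{hyp} is vacuous here, so Theorem \ref{general} gives the converse unless $k\ge2$ and $G$ is a $2$-group with $n=2m$. Faithfulness then forces $n=4$, so $G$ is dihedral of order $8$.

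As in Proposition \ref{pgroup}, $S$ has no product-$1$ subsequence shorter than $4$, and it contains a reflection and three copies of a rotation $g$ of order $4$. Hence all its rotations equal $g$, and any two of its reflections have product $g^2$. So there are at most two reflections. If there were two, they would form a product-$1$ sequence with $g^{[2]}$, and the remaining $g^{[4k-4]}$ would give $k-1$ more. Thus there is one reflection, and $S$ is standard.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coprime}]
Let $x$ generate $C_b$. The centralizer of $C_a$ is $C_a\times\langle x^m\rangle$. It is cyclic of order $n$, and $x$ acts on it with order $m$. Apply Theorem \ref{general} with $y$ a generator of this subgroup. Since $\gcd(a,m)=1$, we have $\tau=m$, and so $\langle g\rangle=\langle y\rangle$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bas} J. Bass, \emph{Improving the Erd\H{o}s--Ginzburg--Ziv theorem for some non-abelian groups}, J. Number Theory 126 (2007), 217--236.
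\bibitem{Bre} M. Brescia, \emph{Bass' conjecture and the multiwise Davenport constants of split metacyclic groups}, arXiv:2612.37532.
\bibitem{BM} M. Brescia and E. Mazumdar, \emph{Combinatorial invariants for metacyclic groups}, arXiv:2611.11628.
\bibitem{BR} F. E. Brochero Mart\'inez and S. Ribas, \emph{Extremal product-one free sequences in $C_q\rtimes_sC_m$}, arXiv:1610.09870.
\bibitem{BR2} F. E. Brochero Mart\'inez and S. Ribas, \emph{Extremal product-one free sequences in dihedral and dicyclic groups}, Discrete Math. 341 (2018), 570--578.
\bibitem{BR3} F. E. Brochero Mart\'inez and S. Ribas, \emph{Extremal product-one free sequences over $C_n\rtimes_sC_2$}, arXiv:2108.00822.
\bibitem{GH} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations}, Chapman \& Hall/CRC, 2006.
\bibitem{HZ} D. Han and H. Zhang, \emph{Erd\H{o}s--Ginzburg--Ziv theorem and Noether number for $C_m\ltimes_\varphi C_{mn}$}, J. Number Theory 198 (2019), 159--175.
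\bibitem{Nat} M. B. Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}, Springer, 1996.
\bibitem{Ols} J. E. Olson, \emph{A combinatorial problem on finite Abelian groups, II}, J. Number Theory 1 (1969), 195--199.
\bibitem{Qu} Y. Qu, \emph{Inverse problems for the small Davenport and Gao constants of finite groups with a cyclic subgroup of least prime index}, arXiv:2612.48172.
\bibitem{QL} Y. Qu and Y. Li, \emph{Extremal product-one free sequences and $|G|$-product-one free sequences of a metacyclic group}, arXiv:2107.08570.
\bibitem{WZ} G. Wang and Y. Zhao, \emph{On Bass' conjecture of the small Davenport constant}, arXiv:2502.13409.
\end{thebibliography}

\end{document}
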